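\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\hgt}{{\rm h}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Primitive divisors by one determinant]
{Primitive divisors of Lucas and Lehmer sequences by one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voutier proved that a Lucas or Lehmer sequence with $\hgt(\be/\al)\le 4$
has a primitive divisor at every index $n>30$. We replace the theoretical
part of his proof by one determinant and an elementary estimate for
cyclotomic polynomials. These settle all $n>20000$, for every height,
without a computer and without quoting any bound for linear forms in
logarithms. What remains is a finite search, for which we give a short
program. The search lies within the range of Voutier's computation, and
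we have not rerun it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\al$ and $\be$ be algebraic numbers whose quotient is not a root of
unity and for which $(\al+\be)^2$ and $\al\be$ are coprime non-zero
integers. Their {\it Lehmer sequence} has $n$-th term
\[
u_n=\frac{\al^n-\be^n}{\al-\be}\quad(n\text{ odd}),\qquad
u_n=\frac{\al^n-\be^n}{\al^2-\be^2}\quad(n\text{ even}).
\]
When $\al+\be\in\bbZ$, the first formula, taken for all $n$, gives their
{\it Lucas sequence}. A prime factor of $u_n$ is a {\it primitive divisor}
if it does not divide $(\al^2-\be^2)^2u_1\cdots u_{n-1}$ in the Lehmer
case, or $(\al-\be)^2u_1\cdots u_{n-1}$ in the Lucas case.

For real $\al$ and $\be$, such a divisor exists whenever $n>12$, by the
work of Carmichael \cite{Carm}, Ward \cite{Ward} and Durst \cite{Durst}.
In general, Schinzel \cite{Sch} showed that it exists once $n$ exceeds an
absolute constant, which Stewart \cite{Ste1} made explicit. Our subject is
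the main result of \cite{V2}, in which $\hgt$ is the absolute logarithmic
height.

\begin{theorem}[Voutier]\label{thm:1}
If $\hgt(\be/\al)\le4$ and $n>30$, then the Lucas or Lehmer number $u_n$
has a primitive divisor.
\end{theorem}

Using this theorem, Voutier \cite{V3} went on to treat all heights for
$n>30030$. Bilu, Hanrot and Voutier \cite{BHV}, building on both papers,
treated all heights for $n>30$.

The proof in \cite{V2} has three stages. First, the estimate of Laurent,
Mignotte and Nesterenko \cite{LMN} for linear forms in two logarithms
disposes of $n>2\cdot10^{10}$. Next, a long analysis of real cyclotomic
polynomials shows that an exceptional $n$ gives a very good rational
approximation to $\arg(\be/\al)/(2\pi)$. It draws on results of Carlitz,
of Bateman, Pomerance and Vaughan, and of D.~H.~Lehmer. Finally, a
computer rules out these approximations.

Here the second stage becomes the short Lemma~\ref{lem:close}, and the
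first becomes Lemma~\ref{lem:key}, which is proved from scratch. Together
they give the following.

\begin{theorem}\label{thm:2}
In every Lucas or Lehmer sequence, $u_n$ has a primitive divisor for all
$n>20000$.
\end{theorem}

This is of course contained in \cite{BHV}. The point is that the proof
can be checked by hand and does not depend on Theorem~\ref{thm:1}, while
its bound is below those of \cite{V2} and \cite{V3}.

The third stage is simplified but not removed. We prove that
Theorem~\ref{thm:1} holds if and only if the program in Section~5 prints
nothing. {\it We have not run this program.} The cases it examines were
all covered by the computation in \cite{V2}, so its outcome is on record,
but a proof of Theorem~\ref{thm:1} independent of that computation
requires running it. No other result of \cite{V2} is used.

Our determinant is an interpolation determinant in the sense of Laurent
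\cite{Lau}. Its shape and the proof that it is non-zero follow \cite{LMN}.
The difference lies in the upper bound. Since $|\be/\al|=1$, we can stay
on the real line and replace Schwarz's lemma by a known consequence of
the integral formula of Harish-Chandra \cite{HC} and Itzykson and Zuber
\cite{IZ}. Periodicity then absorbs the error of approximation. Floater
\cite{Flo} uses the same formula to bound real exponential determinants,
and Lombardo \cite{Lom} has recently refined interpolation determinants
for another application. The comparison of factors in
Lemma~\ref{lem:close} is close to an argument in \cite[Section 4]{V3}.
Searching by continued fractions is Voutier's idea \cite{V1,V2}.

\section{Preliminary Lemmas to Theorem~\ref{thm:2}}

Let $\phi_n(X)$ be the $n$-th cyclotomic polynomial and $\Phi_n(X,Y)$ its
homogeneous form. We write $P(n)$ for the largest prime factor of $n$ and
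$\omega(n)$ for the number of its distinct prime factors. We start from a
classical criterion.

\begin{lemma}\label{lem:crit}
For $n>12$, the Lucas or Lehmer number $u_n$ has no primitive divisor if
and only if $|\Phi_n(\al,\be)|$ equals $1$ or $P(n/(n,3))$.
\end{lemma}

\begin{proof}
See \cite[Lemma 1]{V1}, where this is deduced from
\cite[Lemmas 6 and 7]{Ste2}.
\end{proof}

Thus we may regard every sequence as a Lehmer sequence, and we may
replace $(\al,\be)$ by $(\be,\al)$ or $(i\al,i\be)$. If $\gamma=\be/\al$
is real, this lets us take $\al$ and $\be$ real, and both theorems follow
from \cite{Carm,Ward,Durst}.

From now on $\gamma$ is not real. Put $p=\al^2+\be^2$ and $q=\al\be$.
These are coprime integers and $q\gamma^2-p\gamma+q=0$, so we may assume
that
\[
\gamma=e^{i\theta},\qquad 0<\theta<\pi,\qquad 2\cos\theta=p/q,\qquad q\ge2.
\]
(If $q$ were $1$, then $\gamma$ would be a root of unity.) We have
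$\hgt(\gamma)=\frac12\log q$ and
$|\Phi_n(\al,\be)|=q^{\varphi(n)/2}|\phi_n(\gamma)|$. Put
\[
\lambda=\frac{\log q}{\log 2}\ge1,\qquad B_n=(4n)^{2^{\omega(n)-2}}.
\]

\begin{lemma}\label{lem:close}
Suppose that $n>12$, that $u_n$ has no primitive divisor and that
$q^{\varphi(n)/2}>nB_n$. Then there is an integer $k$, prime to $n$, with
\[
\left|\frac{\theta}{2\pi}-\frac kn\right|\le\frac{B_n}{4q^{\varphi(n)/2}}.
\]
\end{lemma}

\begin{proof}
Write $n\theta/2=\pi k+t$ with $k\in\bbZ$ and $0<|t|\le\pi/2$. For
$d\mid n$ we have $|\gamma^{n/d}-1|=2|\sin((\pi k+t)/d)|$.

If $d\mid k$, this equals $a_d|\gamma^n-1|$, where
$a_d=|\sin(t/d)/\sin t|$ lies in $[1/d,1]$. If $d\nmid k$, then
$(\pi k+t)/d$ is at distance at least $\pi/(2d)$ from $\pi\bbZ$, so
$a_d:=|\gamma^{n/d}-1|$ lies in $[2/d,2]$. Hence
\[
|\phi_n(\gamma)|=\prod_{d\mid n}|\gamma^{n/d}-1|^{\mu(d)}
=|\gamma^n-1|^{\delta}\prod_{d\mid n}a_d^{\mu(d)},
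\qquad \delta=\sum_{d\mid(k,n)}\mu(d).
\]
There are $2^{\omega(n)-1}$ divisors with $\mu(d)=-1$, and each prime
divides at most $2^{\omega(n)-2}$ of the divisors with $\mu(d)=1$. So the
last product is at least $1/B_n$, and Lemma~\ref{lem:crit} gives
\[
|\gamma^n-1|^{\delta}\le nB_nq^{-\varphi(n)/2}<1.
\]
Therefore $\delta\neq0$, which means that $(k,n)=1$ and $\delta=1$. It
remains to note that
$|\gamma^n-1|=2|\sin t|\ge4|t|/\pi=4n|\theta/(2\pi)-k/n|$.
\end{proof}

Next comes the analytic estimate. We write
$V(x)=\prod_{j<k}(x_k-x_j)$ for the Vandermonde determinant.

\begin{lemma}\label{lem:det}
Let $K\ge1$ and $N=3K$. Let $v(x)$ be the row vector with entries
$x^ke^{i\pi lx}/k!$, where $0\le k<K$ and $l\in\{-1,0,1\}$. For all real
$x_1,\dots,x_N$,
\[
\bigl|\det\bigl(v(x_j)\bigr)\bigr|
\le(2\pi^3)^{K^2}\left(\frac{e^{3/2}}{N}\right)^{N^2/2}|V(x)|.
\]
\end{lemma}

\begin{proof}
We first show, by induction on $N\ge1$, that for real $x_j$ and $w_k$,
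\begin{equation}\label{eq:hc}
\bigl|\det(e^{ix_jw_k})_{1\le j,k\le N}\bigr|
\le\frac{|V(x)V(w)|}{0!\,1!\cdots(N-1)!}.
\end{equation}
We may assume that $x_1<\dots<x_N$ and, after multiplying the $j$-th row
by $e^{-ix_jw_1}$, that $w_1=0$. Taking differences of consecutive rows
turns the determinant into
\[
\prod_{k=2}^N(iw_k)\int_{x_1}^{x_2}\!\!\cdots\int_{x_{N-1}}^{x_N}
\det(e^{it_jw_k})_{j<N,\;k>1}\,dt_{N-1}\cdots dt_1.
\]
On this box $V(t)\ge0$, and the same row operations applied to $V(x)$
show that $V(t)$ has integral $V(x)/(N-1)!$. This proves (\ref{eq:hc}).

Now split the $w_k$ into three groups of $K$, and divide (\ref{eq:hc}) by
the Vandermonde determinant of each group. Let the groups tend to $-\pi$,
$0$ and $\pi$. On the left, the columns become divided differences, which
tend to $(ix_j)^ke^{i\pi lx_j}/k!$. On the right, what is left of $|V(w)|$
tends to $(\pi\cdot\pi\cdot2\pi)^{K^2}$.

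Finally, $f(x)=(N-x)\log x$ is concave on $(0,N]$, so
\[
\log\prod_{m<N}m!=\sum_{j=1}^{N-1}f(j)\ge\int_{1/2}^{N-1/2}f
\ge\int_0^Nf=\frac{N^2}{2}\log N-\frac{3N^2}{4}.
\]
The second inequality holds because the two added pieces contribute at
most $\frac18\log N-\frac12(N-\frac12)\log2<0$.
\end{proof}

We can now show that $\theta/\pi$ has no extremely good rational
approximations.

\begin{lemma}\label{lem:key}
Let $b$ and $c$ be integers with $a:=c^{1/3}\ge20$. Then
\[
\left|\frac\theta\pi-\frac bc\right|>(6a+5)^{-(9a+5)\lambda}.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\varepsilon$, and put
\[
T=\lceil9a\rceil,\qquad K=\lceil\lambda T/3\rceil,\qquad N=3K,\qquad U=6a+5.
\]
Then $\lambda T\le N<\lambda T+3$. It follows that $1+K/\lambda<U/2$, that
$N-1<(9a+3)\lambda$ and that $KT<\lambda U^2\le U^{2\lambda}$. So if the
lemma is false, as we now suppose, then
\begin{equation}\label{eq:small}
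KT\varepsilon\,U^{N-1}<1.
\end{equation}

The numbers $q\gamma$ and $q\gamma^{-1}$ are the roots of $X^2-pX+q^2$,
so they are integers of an imaginary quadratic field. Hence, if
$F\in\bbZ[X,X^{-1}]$ has all its exponents in $[-D,D]$, then
\begin{equation}\label{eq:liou}
F(\gamma)=0\quad\text{or}\quad|F(\gamma)|\ge q^{-D}.
\end{equation}

\medskip
\noindent{\it Step 1: a non-zero determinant.}
To each $(r,s)\in\bbZ^2$ attach the numbers
\[
x=r+s\theta/\pi,\qquad z=r+sb/c,\qquad y=e^{i\pi x}=(-1)^r\gamma^s,
\]
and let
\begin{align*}
\Sigma_0&=\{(r,s):0\le s<T,\ 0\le x<\lceil\lambda\rceil\},\\
\Sigma&=\{(r,s):0\le s\le T,\ 0\le x\le2\lambda\}.
\end{align*}
The set $\Sigma_0$ has $T\lceil\lambda\rceil>N-3$ elements, and their
values of $z$ are distinct. For otherwise $sb/c\in\bbZ$ for some $0<s<T$.
Then (\ref{eq:small}) would give, for one choice of sign,
\[
0<|\gamma^s\pm1|\le\pi T\varepsilon<U^{1-N}<2^{-N}\le q^{-T},
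\]
contrary to (\ref{eq:liou}).

Since $\lambda$ is $1$, $\log3/\log2$ or at least $2$, we have
$\lceil\lambda\rceil+1\le2\lambda$. So the translations by $(0,0)$,
$(1,0)$ and $(0,1)$ map $\Sigma_0$ into $\Sigma$. They send $(z,y)$ to
$(z+\sigma_j,\eta_jy)$, where $(\sigma_j,\eta_j)$ is $(0,1)$, $(1,-1)$ and
$(b/c,\gamma)$ respectively.

We claim that the matrix
\[
\left(\binom{cz}{k}y^l\right),
\]
with rows indexed by $\Sigma$ and columns by $0\le k<K$,
$l\in\{-1,0,1\}$, has rank $N$. If not, there is a relation
$\sum_{l\in I}P_l(z)y^l=0$ on $\Sigma$, where $I\neq\emptyset$ and the
$P_l$ are non-zero polynomials of degree less than $K$. The $\eta_j$ are
distinct, so the $3\times3$ matrix $(\eta_j^l)$ is invertible, and we can
choose $|I|$ of its rows, indexed by $J$, with
$\det(\eta_j^l)_{j\in J,\,l\in I}\ne0$. Looking at leading coefficients,
we see that
\[
W(X)=\det\bigl(P_l(X+\sigma_j)\,\eta_j^l\bigr)_{j\in J,\,l\in I}
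\]
is a non-zero polynomial, of degree at most $N-3$. But at each point of
$\Sigma_0$ the matrix defining $W(z)$ annihilates $(y^l)_{l\in I}$. So $W$
has more than $N-3$ zeros, and this contradiction proves the claim.

Let $\Delta$ be a non-zero $N\times N$ minor, and let $x_j,y_j,z_j$ be the
numbers attached to its $j$-th row. As $cz_j\in\bbZ$, the number $\Delta$
is an integral combination of powers of $\gamma$ with exponents in
$[-KT,KT]$. By (\ref{eq:liou}),
\begin{equation}\label{eq:lower}
|\Delta|\ge q^{-KT}\ge2^{-KN}=(2^{-2/3})^{N^2/2}>0.629^{N^2/2}.
\end{equation}

\medskip
\noindent{\it Step 2: replacing $z_j$ by $x_j$.}
Let $f_j(t)$ be the row vector with entries $(x_j+2t)^ky_j^l/k!$, and put
$\tau_j=(z_j-x_j)/2$, so that $2|\tau_j|\le T\varepsilon<1$. By column
operations,
\[
\Delta=c^{3K(K-1)/2}\det\bigl(f_j(\tau_j)\bigr).
\]
Now $f_j$ is a polynomial in $t$ of degree less than $K$, and by
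periodicity $f_j(t)=v(x_j+2t)$ for every integer $t$. Lagrange
interpolation at the integers of $[-H,H]$, where $H=\lfloor K/2\rfloor$,
gives
\[
f_j(\tau_j)=\sum_{|t|\le H}L_t(\tau_j)\,v(x_j+2t),\qquad
L_t(\tau)=\prod_{\substack{|u|\le H\\u\ne t}}\frac{\tau-u}{t-u}.
\]
For $|\tau|\le1/2$ we have $\prod_{|u|\le H}|\tau-u|\le|\tau|\,H!^2$, while
$\prod_{u\ne t}|t-u|=(H+t)!\,(H-t)!\ge H!^2$. Therefore
\begin{equation}\label{eq:lag}
|L_0(\tau_j)|\le1,\qquad
|L_t(\tau_j)|\le2|\tau_j|\le T\varepsilon\quad(t\ne0).
\end{equation}

\medskip
\noindent{\it Step 3: the upper bound.}
Let $C_m$ be the Chebyshev polynomial with $C_m(\cos\psi)=\cos m\psi$. Its
leading coefficient is $2^{m-1}$ for $m\ge1$, so for any
$\xi_1,\dots,\xi_N$,
\[
V(\xi)=2^{N-1}(\lambda/2)^{N(N-1)/2}
\det\bigl(C_m(\xi_j/\lambda-1)\bigr)_{1\le j\le N,\;0\le m<N}.
\]
Take $\xi_j=x_j+2t_j$ with $|t_j|\le H$. If $t_j=0$, then
$|\xi_j/\lambda-1|\le1$ and the entries of the $j$-th row are at most $1$
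in absolute value. Otherwise $|\xi_j/\lambda-1|\le1+K/\lambda<U/2$, and
they are at most $U^{N-1}$, because $|C_m(w)|\le(2|w|)^m$ for real
$|w|\ge1$. Put $g(0)=1$ and $g(t)=U^{N-1}$ for $t\neq0$. By Hadamard's
inequality,
\[
|V(\xi)|\le2^N(\lambda/2)^{N(N-1)/2}N^{N/2}\prod_jg(t_j).
\]

Expand $\det(f_j(\tau_j))$ by multilinearity and apply
Lemma~\ref{lem:det} to each term. By (\ref{eq:small}) and (\ref{eq:lag}),
$\sum_t|L_t(\tau_j)|g(t)\le1+KT\varepsilon U^{N-1}<2$ for each $j$. Thus
\begin{align*}
|\Delta|&\le c^{N^2/6-N/2}(2\pi^3)^{N^2/9}
\left(\frac{e^{3/2}}N\right)^{N^2/2}
4^N\left(\frac\lambda2\right)^{N(N-1)/2}N^{N/2}\\
&=\left(\frac{(2\pi^3)^{2/9}e^{3/2}a\lambda}{2N}\right)^{N^2/2}
\left(\frac{32N}{\lambda c}\right)^{N/2}.
\end{align*}
We have $9a\le N/\lambda<9a+4$. So the first quantity in brackets is at
most $(2\pi^3)^{2/9}e^{3/2}/18<0.624$, and the second is less than
$32(9a+4)/a^3<1$. This contradicts (\ref{eq:lower}).
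\end{proof}

\section{Proof of Theorem~\ref{thm:2}}

Let $n>20000$, and put $c=n/(n,2)$ and $a=c^{1/3}>21.5$. Let $\ell$ run
through the odd prime factors of $n$; their product is at most $c$.

For $\ell\ge11$ we have $1-1/\ell>\ell^{-1/20}$ and $2<\ell^{1/3}$. The
primes $3$, $5$ and $7$ violate these inequalities by the total factors
$\frac{48}{105}\cdot105^{1/20}>0.57$ and $8\cdot105^{-1/3}<1.7$. Hence
\[
\varphi(n)=c\prod_\ell\left(1-\frac1\ell\right)>0.57a^{2.85}
\qquad\text{and}\qquad 2^{\omega(n)}<3.4a.
\]
As $4n\le(2a)^3$, the second bound gives $\log B_n<2.55a\log(2a)$.
Moreover,
\[
\frac{\log2}{2}\cdot0.57a^{2.85}>2.55a\log(2a)+(9a+5)\log(6a+5).
\]
Indeed, at $a=21.5$ the left side exceeds $1230$ and the right side is
below $1180$. After division by $a^2$, the left side increases with $a$
and the right side decreases.

Since $q=2^\lambda$ with $\lambda\ge1$, we conclude that
\[
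q^{\varphi(n)/2}>B_n\,(6a+5)^{(9a+5)\lambda}>nB_n.
\]
If $u_n$ had no primitive divisor, Lemma~\ref{lem:close} would give an
integer $k$ with
\[
\left|\frac\theta\pi-\frac{2k}n\right|<(6a+5)^{-(9a+5)\lambda}.
\]
But $2k/n$ is of the form $b/c$ with $b\in\bbZ$, so this contradicts
Lemma~\ref{lem:key}. \qed

\section{A Preliminary Lemma to Theorem~\ref{thm:1}}

Unless $q$ and $n$ are both small, each sequence has only one index left
to examine.

\begin{lemma}\label{lem:search}
Suppose that $30<n\le20000$ and that $u_n$ has no primitive divisor. Let
$t$ be any real number with $|t-\theta/(2\pi)|<10^{-13}$. Then at least
one of the following holds.

{\rm (i)} $q^{\varphi(n)/2}\le10^{12}B_n$.

{\rm (ii)} The last convergent $f$ of $t$ with denominator at most $20000$
has denominator $n$, and $|t-f|<10^{-12}$.
\end{lemma}

\begin{proof}
If (i) fails, Lemma~\ref{lem:close} gives a reduced fraction $k/n$ with
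$|t-k/n|<10^{-12}<1/(2n^2)$. By Legendre's criterion it is a convergent of
$t$. Any other fraction with denominator at most $20000$ differs from
$k/n$ by at least $20000^{-2}$. It is therefore further from $t$, and
cannot be a later convergent.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}: the finite search}

The hypothesis $\hgt(\gamma)\le4$ says that $q\le e^8$, that is,
$q\le2980$. By Theorem~\ref{thm:2}, a counterexample gives a triple
$(n,p,q)$ with
\[
30<n\le20000,\qquad2\le q\le2980,\qquad|p|<2q,\qquad(p,q)=1.
\]
Conversely, every such $p$ and $q$ come from a Lehmer sequence. By
Lemma~\ref{lem:crit}, a triple is a counterexample precisely when
\[
|\Phi_n(\al,\be)|^2
=q^{\varphi(n)}\prod_{d\mid n}
\left(2-2C_d\Bigl(\frac p{2q}\Bigr)\right)^{\mu(n/d)}
\]
equals $1$ or $P(n/(n,3))^2$. This is a test in exact rational arithmetic.

The following PARI/GP program applies the test to the triples of
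Lemma~\ref{lem:search}(i), and then to those of
Lemma~\ref{lem:search}(ii). Its only inexact input is $t$, which is needed
to within $10^{-13}$.

{\small
\begin{verbatim}
default(realprecision, 38);
test(n,p,q) = { my(v = q^eulerphi(n));
  fordiv(n,d, v *= (2-2*polchebyshev(d,1,p/(2*q)))^moebius(n/d));
  if(v==1 || v==vecmax(factor(n/gcd(n,3))[,1])^2, print([n,p,q])); }

{ for(n=31,20000, q=2;
    while(q<=2980 && q^(2*eulerphi(n))<=10^48*(4*n)^(2^omega(n)),
      for(p=1-2*q,2*q-1, if(gcd(p,q)==1, test(n,p,q))); q++)); }

{ for(q=2,2980, for(p=1-2*q,2*q-1, if(gcd(p,q)==1,
    t=acos(p/(2*q))/(2*Pi); f=bestappr(t,20000); n=denominator(f);
    if(n>30 && abs(t-f)<1e-12, test(n,p,q))))); }
\end{verbatim}
}

By Lemma~\ref{lem:search}, the triples printed are exactly the
counterexamples to Theorem~\ref{thm:1}. So the theorem holds if and only
if the output is empty.

Checking that it is empty is the one step which we have not carried out.
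For $n\le250$ it follows from the search reported in
\cite[Section 1]{V1}, which found no exceptional sequence with
$31\le n\le250$ and $\max(|p|,|q|)<10^6$. For $250<n\le20000$ it rests,
until the program is run, on the corresponding part of the computation in
\cite[Section 5]{V2}.

\end{document}
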